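\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vir}{\textup{vir}}
\newcommand{\conn}{\textup{conn}}
\newcommand{\dis}{\textup{dis}}
\DeclareMathOperator{\Chow}{\mathsf{Chow}}
\DeclareMathOperator{\PT}{\mathsf{PT}}
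\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Rigidity and Curves at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{A brief introduction}

\subsection{Overview}

Let a torus $\bT$ act on a Calabi-Yau 3-fold $X$, and let $\kappa$ be the weight of $\Lambda^3TX$. The rigidity theorem of Nekrasov and Okounkov \cite[Theorem 1]{NO} says that the $K$-theoretic count of stable pairs on $X$ depends on $\bT$ only through $\kappa$, provided the moduli space is proper. The purpose of this paper is to find what is true without this hypothesis.

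The hypothesis is restrictive. If $X$ is a crepant resolution of an affine 3-fold $X_0$, it holds in all curve classes only when the singularities of $X_0$ are isolated. Otherwise curves can slide to infinity along the singular locus. The moduli spaces are then not proper in infinitely many classes, and the counts are rational functions which in general depend on all of $\bT$.

Our main result, Theorem \ref{t_main}, covers all such resolutions. It says that the plethystic logarithm of the partition function is \emph{rigid in all but finitely many curve classes}, and that in the remaining classes it is rigid after an explicit term is subtracted. These terms are indexed by the positive roots of the ADE singularities transverse to the singular curves of $X_0$, taken up to monodromy. A new sign appears when the monodromy folds a diagram of type $A_{2n}$.

For an arbitrary Calabi-Yau 3-fold, we show that the logarithm is rigid in a class $\beta$ as soon as the \emph{connected} cycles of class $\beta$ form a proper variety. Both results rest on a theorem valid for every 3-fold, Calabi-Yau or not: the logarithm is the Euler characteristic of a canonical sheaf supported on connected cycles.

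\subsection{Earlier work}

\subsubsection{}

For noncompact moduli spaces, the index is a rational function invariant under $t\mapsto t^{-1}$, see \cite{Th}. For toric $X$, Arbesfeld \cite{Arb} proved that its limit along a slope can jump only when a noncompact direction changes from attracting to repelling. Descombes \cite{Des} explained such jumps in cohomological Donaldson-Thomas theory. These two papers concern limits of the index. Here we determine its whole dependence on $\Ker\kappa$.

In physics, it was observed in \cite{BMPTY,HKN} that parallel external legs of a toric diagram contribute a factor which has to be removed from the refined vertex sum. Theorem \ref{t_main} is a precise, fully equivariant version of this rule, and it does not need $X$ to be toric. Closed equivariant formulas were known for the conifold \cite{KOO} and for toric strips \cite{HS}, which include $A_n\times\C$. Of these, we use only the conifold.

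\subsubsection{}

Three ideas are taken from earlier papers. The argument that a bounded Laurent polynomial is constant is that of \cite[Section 7]{NO}. The inclusion-exclusion lemma for factorizable sheaves on symmetric powers is due to Okounkov \cite[Lemma 5.3.4]{Ok}, with a detailed proof by Rennemo \cite{Ren}. We need a version for curves which is canonical and local, and we prove it below. The reduction of ADE surfaces to $A_1$ by deformation is modeled on the cohomological computations of \cite{BKL,MO}.

\subsection{Plan of the paper}

The results are stated in Section \ref{s_res}. The sheaf on connected cycles is constructed in Section \ref{s_fact}, and the rigidity criterion is deduced in Section \ref{s_rig}. In Section \ref{s_ade} we compute the theory of an ADE surface times a line, including the traces of diagram automorphisms. The proof of the main theorem is completed in Section \ref{s_inf}. Section \ref{s_exa} contains examples.

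\section{The results}\label{s_res}

\subsection{Preliminaries}

\subsubsection{}

Let $X$ be a nonsingular quasiprojective complex 3-fold with an action of a torus $\bT$. We adjoin square roots of all characters of $\bT$, that is, we pass to a finite cover, without changing the notation. For a character $x$ we put
$$
[x]=x^{1/2}-x^{-1/2}\,.
$$
Let $\cL_1,\cL_2$ be equivariant line bundles with $\cL_1\otimes\cL_2=\cK_X$, and let $Z$ be the total space of $\cL_1\oplus\cL_2$.

We denote by $\PT_{\beta,n}$ the moduli space \cite{PT} of stable pairs $\cO_X\to F$ with compact support, of class $\beta$ and with $\chi(F)=n$. It has a proper map $\pi$ to the Chow variety $\Chow_\beta$. The cycles with connected support form a closed subvariety $\Chow_\beta^\conn$. We always assume that the fixed loci $\Chow_\beta^\bT$ are proper, so that the counts are defined.

\subsubsection{}

Let $Y$ be a $\bT$-scheme with proper fixed locus, let $\cF$ be an equivariant $K$-class, and let $\ell\in H^2_\bT(Y,\Q)$. The symbol $\chi(Y,\cF e^\ell)$ is defined by localization and Riemann-Roch, as if $\ell$ were the first Chern class of a line bundle. Square roots of line bundles are understood in this way, so no choices are involved. For virtual localization and Riemann-Roch, see \cite{FG,Qu}.

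Following \cite[Section 3.1]{NO}, the partition function is
\begin{equation}\label{defZ}
\bZ=\sum_{\beta,n}(-1)^{n+(\cL_1,\beta)}\,q^{n+(\cK_X,\beta)/2}\,Q^\beta\,
\chi\big(\PT_{\beta,n},\cO_\vir\otimes\mathscr{D}^{1/2}\big)\,,
\end{equation}
where $\mathscr{D}=\cK_\vir\otimes\det\chi(F\otimes(\cL_1-\cL_2))$. The plethystic exponential is
$$
\Exp f=\exp\sum_{k\ge1}\tfrac1k\, f(t^k,q^k,Q^k)\,,\qquad t\in\bT\,.
$$

\subsection{Connected curves}

Integration over the universal cycle takes a class $\gamma\in H^4_\bT(X)$ to a class $\langle\gamma\rangle\in H^2_\bT(\Chow)$, which is additive under addition of cycles. We set
$$
\ell=-\tfrac12\langle c_2(Z)\rangle\,.
$$

\begin{Theorem}\label{t_conn}
For any $X$, $\cL_1$, $\cL_2$, there are canonical $q$-graded sheaves $\cG_\beta$, supported on $\Chow^\conn_\beta$, such that
$$
\bZ=\Exp\sum_{\beta\ne0}Q^\beta\,\chi\big(\Chow_\beta^\conn,\cG_\beta\,e^{\ell}\big)\,.
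$$
The germ of $\cG_\beta$ at a cycle depends only on an \'etale neighborhood of the support of this cycle in $X$, together with $\cL_1$, $\cL_2$ and a polarization.
\end{Theorem}

The main conjecture of \cite{NO} expresses $\bZ$ as a symmetric algebra on the contributions of membranes. Theorem \ref{t_conn} shows that a formula of this shape exists at the level of $q$-series.

\subsection{Rigidity}

Now let $X$ be Calabi-Yau, so that $\cK_X=\kappa^{-1}\cO_X$, and take $\cL_1=\cL_2=\kappa^{-1/2}\cO_X$. Let $\bA$ be the identity component of $\Ker\kappa$. We define the series $\Omega_\beta$ by
\begin{equation}\label{defOm}
\bZ=\Exp\Big(\pp\sum_{\beta\ne0}\Omega_\beta\,Q^\beta\Big)\,,\qquad
\pp=\frac{-q}{(1-q\kappa^{1/2})(1-q\kappa^{-1/2})}\,.
\end{equation}
The factor $\pp$ is the index of the $\C^2$ in $Z=X\times\C^2$.

\begin{Definition}
A series in $q$ is \emph{rigid} if its coefficients are Laurent polynomials on $\bT$ with integer coefficients, invariant under translation by $\bA$ and under $t\mapsto t^{-1}$.
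\end{Definition}

Thus the coefficients are symmetric Laurent polynomials in a root of $\kappa$. This root may be taken to be $\kappa^{1/2}$ when $\Ker\kappa$ is connected, but not in general, see Section \ref{s_pagoda}.

\begin{Theorem}\label{t_rig}
Let $X$ be any Calabi-Yau 3-fold. If $\Chow^\conn_\beta$ is proper, then $\Omega_\beta$ is rigid.
\end{Theorem}

\subsection{Crepant resolutions}

\subsubsection{}\label{s_branch}

Suppose that the Calabi-Yau 3-fold $X$ has an equivariant projective birational map
$$
f:X\to X_0
$$
to a normal affine variety with finitely many $\bT$-fixed points.

Let $p\in X_0$ be a singular point which is not fixed. Its orbit is a curve, and the transverse singularity is of ADE type, see Section \ref{s_slice}. Cycles in $f^{-1}(p)$ are nonnegative combinations of the simple roots. Among them are the positive roots $\alpha$, characterized by $\alpha\cdot\alpha=-2$. The stabilizer of $p$ acts on the Dynkin diagram through a cyclic group, whose generator $\sigma$ we call the monodromy.

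\begin{Definition}
A \emph{branch} $e$ is the $\bT$-orbit, in the Chow variety, of a positive root $\alpha$ over a point $p$ whose orbit in $X_0$ is not closed. The branch is \emph{twisted} if $\sigma$ has order $2$ and $\alpha\cdot\sigma\alpha$ is odd.
\end{Definition}

There are finitely many branches. The function $\alpha\cdot\sigma\alpha\bmod2$ is additive in $\alpha$, so twisted branches occur only for folded diagrams of type $A_{2n}$.

The normalized closure of a branch is an affine line with one fixed point. Let $w_e$ be the tangent weight at this point and $\beta_e$ the curve class. We put
$$
\omega_e=\frac{[\kappa/w_e]}{[w_e]}\quad\text{if $e$ is untwisted}\,,\qquad
\omega_e=\frac{[\kappa]}{[w_e]}\quad\text{if $e$ is twisted}\,.
$$

\subsubsection{}

The following is our main result.

\begin{Theorem}\label{t_main}
For $X$ as in Section \ref{s_branch} and every class $\beta$, the series
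$$
\Omega_\beta-\sum_{\beta_e=\beta}\omega_e
$$
is rigid. In particular, $\Omega_\beta$ is rigid for all but finitely many $\beta$, and
$$
\bZ=\bZ_{\textup{rig}}\cdot\Exp\Big(\pp\sum_e\omega_e\,Q^{\beta_e}\Big)\,,
$$
where all $Q$-coefficients of $\bZ_{\textup{rig}}$ are rigid.
\end{Theorem}

If the singularities of $X_0$ are isolated, there are no branches and we recover the rigidity of $\bZ$ proved in \cite{NO}. In the presence of branches, $\Chow^\conn_\beta$ is not proper for infinitely many $\beta$, so Theorem \ref{t_main} goes well beyond Theorem \ref{t_rig}. The correction terms cannot be omitted, see Section \ref{s_sharp}.

\subsubsection{}

Two things are not proved here. First, M-theory predicts that the rigid part of $\Omega_\beta$ is a Laurent polynomial in $q$. We only treat it as a series.

Second, one would like a formula as in Theorem \ref{t_main} for every $X$ which is projective over an affine variety $X_0$. If the general fiber has positive dimension, it has trivial canonical bundle and admits no nontrivial action of $\Ct$. A faithful $\bT$ then has rank at most $\dim X_0\le 2$. In rank at most $1$, invariance under $\bA$ is automatic, because either $\bA$ is trivial or $\kappa=1$ and the counts are constant. So the dependence on $\bA$ remains open only for isotrivial genus one fibrations over toric surfaces. For these we have only Theorem \ref{t_rig}.

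\section{Factorization over the Chow variety}\label{s_fact}

\subsection{An explicit square root}

To factorize the integrand in \eqref{defZ}, we need a square root of $\mathscr{D}$ which is compatible with disjoint unions. Let $\Lambda^2F$ be the derived exterior square of the universal sheaf, and consider the graded line bundle
$$
\cR=\det\chi\Big(\Lambda^2F+F\otimes\big(8+\cK_X-\cK_X^{-1}-\cL_2\big)\Big)\,.
$$
Its parity is the rank of the Euler characteristic in this formula.

\begin{Lemma}\label{l_root}
The parity of $\cR$ is $n+(\cL_1,\beta)$, and
$$
\tfrac12c_1(\mathscr{D})=c_1(\cR)+\pi^*\ell
$$
in rational equivariant cohomology.
\end{Lemma}

\begin{proof}
Write $\ch F=a+b+c+\dots$, with terms of degrees $2,3,4$. Let $c_i=c_i(X)$ and $l_i=c_1(\cL_i)$, and abbreviate $c_1(\det\chi(V))$ to $\lambda(V)$. We have
$$
\ch\Lambda^2F=\tfrac12a^2-2a-4b-8c+\dots\,,
$$
so Grothendieck-Riemann-Roch gives
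\begin{align*}
\lambda(\Lambda^2F+8F)&=\int_X\tfrac12a^2+2bc_1+\tfrac12a(c_1^2+c_2)\,,\\
\lambda\big(F\otimes(\cK_X-\cK_X^{-1})\big)&=\int_X-2bc_1-ac_1^2\,.
\end{align*}
Therefore
$$
c_1(\cR)=\tfrac12\int_X\big(a^2+a(c_2-c_1^2)\big)-\lambda(F\otimes\cL_2)\,.
$$
The virtual tangent space is $\chi(F)+\chi(F,\cO_X)-\chi(F,F)$. By Serre duality,
\begin{equation}\label{Kvir}
\cK_\vir=\det\chi(F,F)\otimes\det\chi\big(F\otimes(1+\cK_X)\big)^{-1}\,.
\end{equation}
Since $1+\cK_X-\cL_1+\cL_2=(1-\cL_1)(1-\cL_2)+2\cL_2$, we get
$$
\tfrac12c_1(\mathscr{D})=\tfrac12\int_X\big(a^2-al_1l_2\big)-\lambda(F\otimes\cL_2)\,.
$$
The second claim follows from $c_2(Z)=c_2-c_1^2+l_1l_2$.

Similarly, $\chi(\Lambda^2F)$ has rank $-4n+(c_1,\beta)$, and the other term has rank $7n-(2c_1+l_2,\beta)$. The sum is $3n+(l_1,\beta)$.
\end{proof}

The parity of $\cR$ is exactly the sign in \eqref{defZ}. The class $c_2(Z)$ is the one whose parity appears in \cite[Section 6.3]{NO}.

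\subsection{Factorizable sheaves}

\subsubsection{}

Fix a polarization. Let $\bC_d$ be the reduced Chow variety of cycles of degree $d$, and let $\bC=\bigsqcup_{d\ge0}\bC_d$. The addition map $\Sigma:\bC\times\bC\to\bC$ is finite. By Barlet's analytic description of the Chow variety \cite{Bar}, it is \'etale on the open set $U$ of pairs with disjoint supports. The sets $U\cap(\bC_e\times\bC_{d-e})$, $0<e<d$, form an \'etale cover of
$$
\bC_d^\dis=\bC_d\setminus\bC_d^\conn\,.
$$

In this section, a sheaf on $\bC$ is an equivariant sheaf graded by parity and by powers of $q$. On each $\bC_d$, its graded pieces are required to be coherent and the powers of $q$ to be bounded below. We use the Koszul sign rule, and $\Pi$ denotes the change of parity. The class of a sheaf is the difference of its even and odd parts.

\begin{Definition}
A sheaf $\cF$ with $\cF_0=\C$ is \emph{factorizable} if it is given an isomorphism $\Sigma^*\cF\cong\cF\boxtimes\cF$ over $U$ which is unital, associative, and commutative.
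\end{Definition}

\subsubsection{}\label{s_desc}

The convolution $\cF*\cF'=\Sigma_*(\cF\boxtimes\cF')$ of factorizable sheaves is factorizable. If $\cG$ is set-theoretically supported on connected cycles of positive degree, then its symmetric algebra $\bS\cG$ with respect to convolution is factorizable, because a connected subcycle of a disjoint sum lies in one of the two summands. By the Koszul complex, the classes of $\bS\cG$ and $\bS\Pi\cG$ are mutually inverse.

Suppose that a factorizable sheaf is given a filtration, or an odd differential, in degrees less than $d$, compatibly with the factorization. Then the tensor product filtration, or differential, descends to $\bC_d^\dis$. Indeed, two splittings of a cycle into disjoint parts have a common refinement, over which the two definitions agree.

\subsubsection{}

The class $\cO_\vir$ is represented by the sheaves $\Tor_i$ of the zero section with the intrinsic normal cone, inside the bundle stack of the obstruction theory. Take their sum, with parity $i$, and tensor it with $\cR$. Pass to the associated graded sheaf for the powers of the nilradical of $\PT_{\beta,n}$. Finally, take the sum of the direct images $R^j\pi_*$, shifting the parity by $j$, and place the result in $q$-degree $n+(\cK_X,\beta)/2$. This defines a sheaf $\cF$ on $\bC$. By Lemma \ref{l_root},
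\begin{equation}\label{ZF}
\bZ=\sum_\beta Q^\beta\,\chi(\Chow_\beta,\cF e^\ell)\,.
\end{equation}

\begin{Lemma}\label{l_F}
The sheaf $\cF$ is factorizable. Its germ at a cycle depends only on an \'etale neighborhood of the support.
\end{Lemma}

\begin{proof}
A stable pair $I=[\cO_X\to F]$ is determined by its restriction to a neighborhood of its support. The complex $R\mathscr{H}om(I,I)_0$ has the same support, and the Atiyah class is local. So the moduli space and its obstruction theory are local, and over $U$ they decompose as products. The intrinsic normal cone of a product is the product of the cones, so the sheaves $\Tor_i$ factor by the K\"unneth formula.

For disjoint supports we have $\Lambda^2(F_1\oplus F_2)=\Lambda^2F_1\oplus\Lambda^2F_2$, so $\cR$ factors as a graded line bundle. The nilradical of a product is generated by the nilradicals of the factors, so its filtration is the tensor product filtration. The direct images factor by the K\"unneth formula again.
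\end{proof}

\subsection{Inclusion-exclusion}

\subsubsection{}

\begin{Proposition}\label{p_incl}
For every factorizable sheaf $\cF$ there is a canonical sheaf $\cG$, supported on connected cycles, such that $\cF$ and $\bS\cG$ have the same class. The germ of $\cG$ at a cycle is determined by the germs of $\cF$ at its subcycles, with their factorization isomorphisms.
\end{Proposition}

We begin with a way to modify a factorizable sheaf without changing its class.

\begin{Lemma}\label{l_mod}
Let $\cA$ be factorizable, and let $\cA_e\supset V^0\supset V^1$ be subsheaves such that $V^1$ and $\cA_e/V^0$ are supported on $\bC_e^\conn$. Then there is a canonical factorizable sheaf $\cA'$ of the same class, equal to $\cA$ in degrees less than $e$, with
$$
\cA'_e=V^1\oplus V^0/V^1\oplus\cA_e/V^0\,.
$$
\end{Lemma}

\begin{proof}
We construct a decreasing filtration $V^j$ compatible with the factorization, whose jumps in degree $d$ lie in $[-d,d]$. For $d<e$ it has a single jump at $0$. For $d=e$ it is the given one, which is trivial on $\bC_e^\dis$. For $d>e$, Section \ref{s_desc} defines it on $\bC_d^\dis$. For $j\le d$, we let $V^j\cA_d$ consist of all sections whose restriction to $\bC_d^\dis$ lies in $V^j$, and we put $V^{d+1}\cA_d=0$. Let $\cA'$ be the associated graded sheaf.
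\end{proof}

\subsubsection{Proof of Proposition \ref{p_incl}}

Suppose that $\cF_e=0$ for $0<e<d$, which is an empty condition for $d=1$. Then $\cG_d=\cF_d$ is supported on $\bC_d^\conn$. Consider
$$
\cA=\cF*\bS\Pi\cG_d\,.
$$
It vanishes in degrees $0<e<d$, and $\cA_d=\cG_d\oplus\Pi\cG_d$ has an obvious acyclic odd differential. We extend this differential to higher degrees, modifying $\cA$ as we go.

Suppose that it is defined in degrees less than $e$. By Section \ref{s_desc}, it gives a differential $\partial$ on $j^*\cA_e$, where $j$ is the inclusion of $\bC_e^\dis$. Let $V^1\subset\cA_e$ be the subsheaf of sections supported on $\bC_e^\conn$. Then $\bar\cA=\cA_e/V^1$ is a subsheaf of $j_*j^*\cA_e$. Put
$$
\cB=\{a\in\bar\cA\ :\ \partial a\in\bar\cA\}\,,
$$
and let $V^0\subset\cA_e$ be the preimage of $\cB$. The sheaf $\cB$ has coherent graded pieces and agrees with $\bar\cA$ on $\bC_e^\dis$. It is preserved by $\partial$, since $\partial^2=0$. We apply Lemma \ref{l_mod} and extend $\partial$ from $\cB$ by zero on the other two summands.

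Each degree is modified finitely many times. In the end we obtain a factorizable sheaf with a compatible differential. Its cohomology $\cF'$ is factorizable by the K\"unneth formula and vanishes in degrees $0<e\le d$. Moreover, $\cF$ has the same class as $\cF'*\bS\cG_d$. We repeat the procedure with $\cF'$ and $d+1$, and so on, and put $\cG=\bigoplus\cG_d$.

No choices were made, and all operations commute with \'etale base change. This gives the equivariance and the locality of $\cG$. \qed

\subsection{Conclusion of the proof of Theorem \ref{t_conn}}

We apply Proposition \ref{p_incl} to the sheaf of Lemma \ref{l_F}. In view of \eqref{ZF} and the additivity of $\ell$, it remains to recall that $\chi(\,\cdot\,e^\ell)$ takes $\bS$ to $\Exp$.

This amounts to the standard fact that the trace of a cyclic permutation on the Euler characteristic of $(\cG e^\ell)^{\boxtimes k}$ is $\chi(\cG e^\ell)$ evaluated at $(t^k,q^k)$. Both sides are additive in $\cG$. By localization and resolution of singularities, it suffices to check this for a vector bundle on a nonsingular projective variety with trivial $\bT$-action. There it is the Lefschetz formula for the diagonal in the $k$th power. \qed

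\section{Boundedness and rigidity}\label{s_rig}

From now on, $X$ is Calabi-Yau. A rational function on $\bT$ is called \emph{bounded} if, for every cocharacter $\xi$ of $\bA$ and generic $t$, its value at $t\,\xi(s)$ has finite limits as $s\to0$ and $s\to\infty$. A bounded Laurent polynomial is $\bA$-invariant.

\begin{Lemma}\label{l_bdd}
The coefficients of $\Omega_\beta$ are bounded and invariant under $t\mapsto t^{-1}$.
\end{Lemma}

\begin{proof}
Both properties are preserved by ring operations and by the substitutions $t\mapsto t^k$. So it suffices to prove them for $\bZ$, which is done as in \cite[Section 7]{NO}.

On a $\bT$-fixed component, Serre duality shows that the part of the virtual tangent bundle with nonzero $\xi$-weights has the form $N_+-\kappa N_+^\vee$. It contributes the product of $[\kappa/x]/[x]$ over the $K$-theoretic Chern roots $x$ of $N_+$, and this has finite limits. The other factors do not depend on $s$.

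The substitution $t\mapsto t^{-1}$, combined with the change of sign of all cohomological Chern roots, multiplies the contribution of a component by $-1$ to the power of the virtual dimension of $\PT_{\beta,n}$. This dimension is $0$.
\end{proof}

\begin{Lemma}\label{l_pol}
Let $Y\subset\Chow_\beta$ be a proper invariant subvariety and $\cG\in K_\bT(Y)$. Then $\chi(Y,\cG e^\ell)$ is a Laurent polynomial with integer coefficients.
\end{Lemma}

\begin{proof}
We have $\langle c_2(Z)\rangle=\langle c_2(X)\rangle$, because the two Chern classes differ by an equivariant constant. Since $X$ is spin and has real dimension $6$, its Wu classes of positive degree vanish. Hence $w_4(X)=0$, that is, $c_2(X)$ is divisible by $2$ in $H^4(X,\Z)$.

The group $K_\bT(Y)$ is spanned by direct images of equivariant vector bundles on nonsingular projective $\bT$-varieties. On such a variety, the divisibility of $c_2(X)$ shows that $\ell$ is the first Chern class of a topological line bundle, equivariant for the maximal compact subgroup of our cover of $\bT$. By the equivariant index theorem, the Euler characteristic is a virtual character.
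\end{proof}

\begin{proof}[Proof of Theorem \ref{t_rig}]
By Theorem \ref{t_conn},
\begin{equation}\label{OmG}
\pp\,\Omega_\beta=\chi(\Chow_\beta^\conn,\cG_\beta e^\ell)\,.
\end{equation}
The coefficients are Laurent polynomials by Lemma \ref{l_pol}. They are bounded and symmetric by Lemma \ref{l_bdd}.
\end{proof}

\section{ADE surfaces}\label{s_ade}

\subsection{The formula}

\subsubsection{}

Let $S$ be the minimal resolution of $\C^2/\Gamma$, where $\Gamma\subset SL(2)$ is finite. The group
$$
\bG=N_{GL(2)}(\Gamma)/\Gamma\times\Ct
$$
acts on $S\times\C$, and we consider only its semisimple elements. Let $\hbar$ be the determinant character of the first factor and $z$ the weight of the line $\C$, so that $\kappa=\hbar z$. As before, we adjoin $\kappa^{1/2}$. The scalar matrices $\tau$ and the second factor generate a central torus. It contains the subgroup
$$
\bA_0=\{(\tau,\tau^{-2})\}\subset\Ker\kappa\,.
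$$

An effective class $D\in H_2(S,\Z)$ is the same thing as a cycle on $S$. The Chow variety of $S\times\C$ in class $D$ is a product of symmetric powers of $\C$. Its connected locus is either empty or a line of weight $z$.

\subsubsection{}

For $g\in\bG$ preserving $D$, let $\bW_D(g)$ and $\theta_D(g)$ be the traces of $g$ on the Euler characteristics of $\cF_D$ and $\cG_D$. We do not insert $e^\ell$ here, so no square roots of line bundles are needed, even though $\bG$ is disconnected. Proposition \ref{p_incl} gives
\begin{equation}\label{trace}
\sum_{D=gD}\bW_D(g)\,Q^D=\exp\sum_{k\ge1}\ \sum_{D=g^kD}\frac{\theta_D(g^k,q^k)}{k}\,Q^{D+gD+\dots+g^{k-1}D}\,.
\end{equation}
In particular, $\theta_D(g)$ does not depend on the $g$-invariant polarization used to construct $\cG$. The coefficients of $(1-z^{-1})\theta_D$ are virtual characters, which record the class of $\cG_D$ on the line of connected cycles.

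\begin{Lemma}\label{l_low}
For $D\ne0$, the space $\PT_{D,n}$ is empty if $n\le0$. The space $\PT_{D,1}$ is empty unless $D$ is a root $\alpha$, and $\PT_{\alpha,1}$ is the reduced line of sheaves $\cO_{\alpha\times\{y\}}$, $y\in\C$.
\end{Lemma}

\begin{proof}
Let $\cO_C$ be the image of the section of a stable pair. Multiplication by local coordinates of $\C$ filters $\cO_C$ with quotients $\cO_{C_i}$, where the $C_i\subset S$ are nonempty compact subschemes. If the divisorial part $D_i$ of $C_i$ is nonzero, then
$$
\chi(\cO_{C_i})\ge\chi(\cO_{D_i})=-\tfrac12D_i\cdot D_i\ge1\,.
$$
If $D_i=0$, then $\chi(\cO_{C_i})\ge1$ as well. Hence $n\ge1$, with equality only for the stated sheaves.

The tangent space at such a sheaf is $H^0(\cO_\alpha)\oplus H^0(\omega_\alpha)$. It is one-dimensional, because $H^1(\cO_\alpha)=0$ for a rational singularity.
\end{proof}

Let $c_D$ be the coefficient of $-q$ in $\bW_D$. By the lemma, it is also the coefficient of $-q$ in $\theta_D$, and it vanishes unless $D$ is a root. The obstruction bundle on $\PT_{\alpha,1}$ has weight $\kappa/z=\hbar$, so
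\begin{equation}\label{calpha}
c_\alpha=\frac{1-\hbar^{-1}}{1-z^{-1}}\,\cR_\alpha\,,
\end{equation}
where $\cR_\alpha$ is the character of the fiber of $\cR$ at $\cO_{\alpha\times\{0\}}$.

\begin{Proposition}\label{p_ade}
We have $\theta_D(g)=c_D(g)\,\pp$ for all $D$ and all $g$ preserving $D$.
\end{Proposition}

The proof occupies the rest of this section. By continuity, we may assume that $\kappa(g)$ is not a root of unity. Put $\delta_D=\theta_D-c_D\,\pp$, and let $\widehat\bW_D$ be defined by \eqref{trace} with $c_D\,\pp$ in place of $\theta_D$. We use induction on $D$. If $\delta$ vanishes in all smaller classes, then
$$
\delta_D=\bW_D-\widehat\bW_D\,.
$$

\subsection{Deformations}

\subsubsection{}

We recall the simultaneous resolution $\cS\to\fh$ of the versal deformation of $\C^2/\Gamma$, see \cite{Slo,Nam}. It is the universal Poisson deformation of $S$, so $\bG$ acts on it, and
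$$
\fh=H^2(S,\C)\otimes\hbar
$$
as a representation. The compact curves in the fiber $S_a$ form ADE configurations, whose positive roots are the positive roots $\alpha$ with $\alpha(a)=0$.

The relative moduli space of pairs on $\cS\times\C$ is proper over $\fh\times\textup{Sym}^d\C$, where $d$ is the degree. The equivariant $K$-theory of this affine space is the representation ring. It follows that $\bW_D(g)$ does not change if $S$ is replaced by $S_a$ with $a\in\fh^g$.

\subsubsection{}

\begin{Lemma}\label{l_shape}
The functions $\theta_D$ and $c_D$ vanish where $\hbar=1$. On each coset $g\bA_0$, they are multiples of
$$
\tau^{\nu_D}\,\frac{1-\hbar}{1-z^{-1}}
$$
by series independent of $\tau$, where $\nu_D$ depends only on $D$.
\end{Lemma}

\begin{proof}
If $\hbar(g)=1$, then $g$ acts on $\fh$ by a diagram automorphism. So it fixes a point $a$ which lies on no root hyperplane. The surface $S_a$ has no compact curves, whence $\bW_D(g)=0$ for $D\ne0$. The same holds for the powers of $g$, and \eqref{trace} gives $\theta_D(g)=0$.

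Let $\nu_D$ be the $\bA_0$-weight of $-\ell$ at the cycle $D\times\{0\}$. It is additive in $D$ and $\bG$-invariant. We compute $\bW_D$ by localization for the diagonalizable group generated by $g$ and the central torus. All fixed pairs lie over the cycle $D\times\{0\}$. By Lemma \ref{l_root}, the $\bA_0$-weight of $\cR$ at each of them is that of $\cK_\vir^{1/2}$ plus $\nu_D$. So the proof of Lemma \ref{l_bdd} shows that $\tau^{-\nu_D}\bW_D$ is bounded on $g\bA_0$. By \eqref{trace}, so is $\tau^{-\nu_D}\theta_D$.

On the coset, $z^{-1}$ is a constant times $\tau^2$. Hence each coefficient of $(1-z^{-1})\theta_D$ is a Laurent polynomial in $\tau$ with exponents in $[\nu_D,\nu_D+2]$. It vanishes at the two values of $\tau$ for which $\hbar=1$, and this determines it up to a constant.
\end{proof}

Thus $\delta_D$ vanishes on a coset as soon as it vanishes at one point with $\hbar\ne1$, or vanishes to second order at a point with $\hbar=1$.

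\subsection{Proof of Proposition \ref{p_ade}}

\subsubsection{Type $A_1$}

Here $\fh$ is a line of weight $\hbar$. In the coset $g\bA_0$, choose a point with $\hbar=z$. Pulling back $\cS$ along the maps $y\mapsto by$ from $\C$ to $\fh$, we get a $g$-equivariant deformation of $S\times\C$ to the resolved conifold. For the conifold,
$$
\bZ=\Exp(\pp\,Q)
$$
by \cite{KOO}, see also \cite[Appendix B]{CKM}. For a connected group, $\sum\bW_DQ^D$ differs from $\bZ$ only by rescaling $Q$ by a character. Hence $\bW_D=\widehat\bW_D$ at the chosen point. There $\hbar^2=\kappa\ne1$, so $\delta_D$ vanishes on the whole coset.

\subsubsection{Trivial action on the diagram}\label{s_triv}

Suppose that $g$ acts trivially on $H_2(S)$. Choose a point $g_1$ of its coset with $\hbar(g_1)=1$. It acts trivially on $\fh$. For a function $\phi$ vanishing at $\hbar=1$, we write $\phi'$ for the restriction of $\phi/(1-\hbar^{-1})$ to $\hbar=1$. We need to show that $\bW'_D(g_1)=\widehat\bW'_D(g_1)$. Since all $c_\alpha$ vanish at $\hbar=1$, we have
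\begin{equation}\label{first}
\widehat\bW'_{k\alpha}(g_1)=c'_\alpha(g_1^k)\,\pp(q^k,\kappa^k)\,,
\end{equation}
and $\widehat\bW'_D(g_1)=0$ if $D$ is not a multiple of a root.

Push forward $\cO_\vir\otimes\cR$ from the relative moduli space to $\fh$. Each $z$-weight space of the result is coherent and supported on the hyperplane $D^\perp$. Its derived fiber at the origin is the corresponding coefficient of $\bW_D$. The normal weight to $D^\perp$ is $\hbar$. Therefore $\bW'_D(g_1)$ is the trace of $g_1$ on the generic length of this direct image along $D^\perp$.

If $D$ is not a multiple of a root, then a general point of $D^\perp$ lies on no root hyperplane, and $\bW'_D(g_1)=0$.

Now let $D=k\alpha$. Near a general point of $\alpha^\perp$, the family $\cS$ along its unique compact curve is \'etale locally the product of $\alpha^\perp$ with the family of type $A_1$, by versality. This identification can be made $g_1$-equivariant. In types $D$ and $E$, the element $g_1$ acts trivially on $\cS$. In type $A$, it scales $x$ and $y$ in the equation $xy=\prod(u-a_i)$, and the invertible factors may be absorbed into $x$.

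So $\bW'_{k\alpha}(g_1)$ and $c'_\alpha(g_1^k)$ are the same as for $A_1$. By \eqref{first}, the required equality follows from the case of $A_1$.

\subsubsection{Diagram automorphisms}

Suppose that $g$ induces a diagram automorphism $\sigma$ of order $m>1$, so that $m=2$ or $3$. In the coset of $g$, choose a point at which $\hbar$ is a primitive $m$th root of unity, and call it $g$ again. Then $\fh^g$ is the eigenspace of $\sigma$ for a nontrivial eigenvalue.

A root vanishes on $\fh^g$ if and only if it is $\sigma$-invariant. For $m=2$ this is clear. For $m=3$, a root is real, so it vanishes on one nontrivial eigenspace only if it vanishes on both.

Take a general $a\in\fh^g$. The positive roots of $S_a$ are the $\sigma$-invariant positive roots, and $g$ preserves each compact curve of $S_a$. We linearize the action of $g$ at the ADE singularities obtained by contracting these curves, and apply Section \ref{s_triv} to each of them. By deformation invariance for $g$ and its powers,
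$$
\sum_{D=gD}\bW_D(g)\,Q^D=\exp\sum_{k\ge1}\ \sum_{\alpha=\sigma\alpha}\frac{c_\alpha(g^k)\,\pp(q^k,\kappa^k)}{k}\,Q^{k\alpha}\,.
$$
The definition of $\widehat\bW$ has additional terms, with $\alpha\ne\sigma\alpha$ and $\alpha=\sigma^k\alpha$. In these terms $m$ divides $k$, so $\hbar(g^k)=1$ and $c_\alpha(g^k)=0$. Thus $\bW_D(g)=\widehat\bW_D(g)$ at a point with $\hbar\ne1$, and the proposition is proved. \qed

\section{Curves at infinity}\label{s_inf}

\subsection{The local model}\label{s_slice}

Let $f:X\to X_0$ be as in Section \ref{s_branch}. Every connected cycle lies in a fiber of $f$. The points with positive-dimensional fibers form an invariant closed set of dimension at most $1$. Apart from the fixed points, this set is a finite union of one-dimensional orbits.

Let $p$ lie on such an orbit, and let $H$ be its stabilizer. The orbit is closed in an invariant affine open set. By Luna's theorem \cite{Lu}, $X_0$ is \'etale locally $\bT\times^HV$ along it, where $V$ is a normal surface. The map $f$ restricts to a crepant resolution of $V$, so $V$ has an ADE singularity at $p$. The action of $H$ on this singularity may be linearized, formally by reductivity and then \'etale locally by equivariant approximation \cite{AHR}.

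A one-parameter subgroup of $\bT$ which moves $p$ gives an $H$-equivariant \'etale map $\Ct\times V\to\bT\times^HV$. We conclude that, along $f^{-1}(p)$, the 3-fold $X$ is $H$-equivariantly \'etale locally isomorphic to $S\times\C$, with $H$ acting through the subgroup $\{z=1\}$ of $\bG$.

\subsection{The contribution of a branch}

\subsubsection{}

Fix $\beta$, and let $Y=\Chow^\conn_\beta$. The cycles lying over $X_0^\bT$ form a proper subvariety $Y_0$. Its complement is a finite disjoint union of one-dimensional orbits, each consisting of the translates of a cycle $D\subset f^{-1}(p)$.

The class of $\cG_\beta$ on such an orbit is a $q$-series of virtual characters of the stabilizer of $D$. By the locality in Theorem \ref{t_conn}, it is the value of $(1-z^{-1})\theta_D$ at $z=1$. By Proposition \ref{p_ade} and \eqref{calpha}, this class is zero unless $D$ is a root, and for a root it is
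\begin{equation}\label{orbit}
\pp\,(1-\kappa^{-1})\,\cR\,.
\end{equation}
Here the orbit is identified with the corresponding orbit of sheaves $\cO_\alpha$ in $\PT_{\beta,1}$.

\subsubsection{}

Let $e$ be a branch and $w=w_e$. Since $\pi$ is proper, the orbit of $\cO_\alpha$ extends to an equivariant family of stable pairs $F_s$, $s\in\C$, where $\bT$ acts on $\C$ by $w$.

\begin{Lemma}\label{l_sign}
The weight of $\cK_\vir$ at $F_0$ is $\kappa\,w^j$, where $j$ is odd if and only if $e$ is twisted.
\end{Lemma}

\begin{proof}
By \eqref{Kvir}, this weight is
$$
\kappa\,\det\chi(F_0,F_0)\,\det\chi(F_0)^{-2}\,.
$$
For $s\ne0$, the cohomology of $F_s$ is spanned by the canonical section. So $\det\chi(F_0)$ is an integer power of $w$.

Consider the perfect complex $R\mathrm{Hom}(F_s,F_{s'})$ on the plane with coordinates $s,s'$. It is generically acyclic, so its determinant has a canonical invariant rational section. The divisor of this section is a combination of lines through the origin. Hence $\det\chi(F_0,F_0)=w^{\pm N}$, where $N$ is the sum of their multiplicities.

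By Serre duality, the exchange of $s$ and $s'$ dualizes the complex and shifts it by $3$. This does not change the divisor. So the two coordinate axes have equal multiplicities.

Let $m$ be the size of the $\sigma$-orbit of $\alpha$. For $s,s'\ne0$, the sheaves $F_s$ and $F_{s'}$ lie over the same point of $X_0$ exactly when $(s'/s)^m=1$. This gives $m$ lines, along which the two roots are $\alpha$ and $\sigma^k\alpha$, $0\le k<m$. In the local model, the complex near such a line is
$$
R\mathrm{Hom}_S(\cO_\alpha,\cO_{\sigma^k\alpha})\otimes\big[\,\cO\xrightarrow{\ y-y'\ }\cO\,\big]\,,
$$
where $y-y'$ is a reduced equation of the line. The multiplicity is therefore $\pm\,\alpha\cdot\sigma^k\alpha$, and
$$
N\equiv\sum_{k=0}^{m-1}\alpha\cdot\sigma^k\alpha\pmod 2\,.
$$
This is even for $m=1$ and $m=3$, and congruent to $\alpha\cdot\sigma\alpha$ for $m=2$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t_main}}

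For each orbit of roots in $Y\setminus Y_0$, take the class \eqref{orbit} on the normalization of its closure and push it forward to $Y$. By the localization sequence in $K$-theory, $\cG_\beta$ is the sum of these classes and of a class supported on $Y_0$.

By Lemma \ref{l_pol}, the class on $Y_0$ contributes Laurent polynomials to \eqref{OmG}. An orbit which is closed has no fixed points and contributes zero. By Lemmas \ref{l_root} and \ref{l_sign}, a branch contributes to $\Omega_\beta$ the term
$$
\frac{(1-\kappa^{-1})\,\kappa^{1/2}w^{j/2}}{1-w^{-1}}=\frac{[\kappa]\,w^{(j+1)/2}}{[w]}\,.
$$
Modulo Laurent polynomials, this equals $[\kappa]/[w]$ for odd $j$ and $[\kappa/w]/[w]$ for even $j$. In both cases it is $\omega_e$.

So the coefficients of $\Omega_\beta-\sum_{\beta_e=\beta}\omega_e$ are Laurent polynomials with integer coefficients. The functions $\omega_e$ are bounded and invariant under $t\mapsto t^{-1}$, and by Lemma \ref{l_bdd} so is $\Omega_\beta$. Hence the difference is rigid. \qed

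\section{Examples}\label{s_exa}

\subsection{Toric 3-folds}

Let $X$ be a toric Calabi-Yau 3-fold which is projective over an affine variety, and let $\bT$ be the full torus. All stabilizers are connected, so there is no monodromy. The branches correspond to the pairs of parallel external legs of the toric diagram, and $w_e$ is the weight of these legs.

Let $\bZ^\xi$ be the limit of $\bZ(t\,\xi(s))$ as $s\to0$, for a generic cocharacter $\xi$ of $\bA$. By the $K$-theoretic DT/PT correspondence \cite{KLT}, it is computed by the index vertex of \cite[Section 8]{NO}. The factor $\bZ_{\textup{rig}}$ is not affected by the limit, so Theorem \ref{t_main} gives
$$
\bZ=\bZ^\xi\cdot\Exp\Bigg(\pp\,[\kappa]\,\Big(\sum_{w_e\to0}\frac{w_e\,Q^{\beta_e}}{w_e-1}+\sum_{w_e\to\infty}\frac{Q^{\beta_e}}{w_e-1}\Big)\Bigg)\,.
$$
Thus the index vertex for any one slope determines the fully equivariant partition function. The formula also gives the size of the jumps located in \cite{Arb}. When a weight $w_e$ changes from attracting to repelling, $\bZ^\xi$ is multiplied by $\Exp(\pp\,[\kappa]\,Q^{\beta_e})$.

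\subsection{Sharpness}\label{s_sharp}

Suppose that $\kappa\ne1$ and that some cocharacter of $\bT$ contracts $X_0$ to a point. Let $e$ be a branch whose weight is nontrivial on $\bA$. All weights $w_{e'}$ are positive on the contracting cocharacter, so those proportional to $w_e$ are positive multiples of it. Along the identity component of $\Ker w_e$, the corresponding $\omega_{e'}$ have simple poles. Their residues are positive multiples of $[\kappa]$, which is not identically zero there. These poles cannot cancel, and the polar divisor is not $\bA$-invariant.

Hence, for such $X$, the series $\Omega_\beta$ is $\bA$-invariant \emph{if and only if} there is no branch of class $\beta$ whose weight is nontrivial on $\bA$.

\subsection{A twisted branch}

Let $X$ be the blowup of the hypersurface $x^2-vy^2=u^3$ along the curve $x=y=u=0$. It is a crepant resolution. The transverse singularity is $A_2$, and the monodromy exchanges the two simple roots. Let $\beta$ be their common class, and let $w^2$ be the weight of the $v$-axis. There are two branches, and Theorem \ref{t_main} says that
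$$
\Omega_\beta-\frac{[\kappa]}{[w]}\,,\qquad\Omega_{2\beta}-\frac{[\kappa/w^2]}{[w^2]}\,,\qquad\Omega_{k\beta}\quad(k\ge3)
$$
are rigid.

The first statement can be checked by hand in the lowest order in $q$. The fixed curve has normal bundle $\cO(1)\oplus\cO(-3)$. Its deformations have weights $w$ and $w'$, with $\kappa=ww'^2$, and its contribution is
$$
\frac{[\kappa/w]\,[\kappa/w']}{[w]\,[w']}=\frac{[\kappa]}{[w]}+1\,.
$$

\subsection{Roots of $\kappa$}\label{s_pagoda}

In \cite[Theorem 1]{NO}, the index of a proper component is stated to lie in $\Z[\kappa^{\pm1/2}]$. The argument given there proves invariance under the identity component of $\Ker\kappa$, and the stronger statement can fail when this kernel is disconnected.

For example, take a small resolution of $xy=u^2-v^4$, with $\Ct$ acting on $(x,y,u,v)$ with weights $(t^2,t^2,t^2,t)$. Then $\kappa=t^3$. The moduli space of the exceptional curve is $\mathrm{Spec}\,\C[v]/(v^2)$, and its index is
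$$
\frac{[t^2]}{[t]}=\kappa^{1/6}+\kappa^{-1/6}\,.
$$
This is why our definition of rigidity allows arbitrary roots of $\kappa$.

\end{document}
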